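\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent\underline{\it #1}~:~}
\newcommand{\claim}[1]{\smallskip\noindent{\bf #1.}~}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}

\begin{center}
{\LARGE\bf All Universal Symmetries of the Mass Parameters in Renormalizable Supersymmetric Field Theory\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is shown that the universal $Z_3$ and $Z_4$ of softly broken supersymmetry act as elements of a group with four complex parameters which commutes with renormalization to all orders, and that no other universal transformation of the mass parameters does so. There are exactly ten stable universal patterns which fix some types of mass parameter in terms of the rest, and eight of them are enforced by a symmetry. In particular, anomaly mediation is unique. Consequences for the minimal supersymmetric standard model (MSSM) are given.
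\end{abstract}

\head{Introduction}
It was noticed by Ma~\cite{ma3} that the dimensionless couplings of any renormalizable supersymmetric theory respect a $Z_3$ which multiplies each matter superfield by $\omega=e^{2\pi i/3}$. Together with a $Z_4$ common to all renormalizable theories~\cite{ma4}, it makes three patterns of mass parameters natural~\cite{th}, including that of split supersymmetry~\cite{split}. Here it is asked what other universal symmetries and stable patterns exist, and complete lists of both are obtained.

A softly broken symmetry protects a pattern because it acts on the mass parameters and maps solutions of the renormalization group equations (RGEs) to solutions~\cite{dbt}. This property will be taken as the definition. It covers transformations which are nonlinear, depend on the couplings, or do not act on the fields at all. Such generality is needed because stable relations without an ordinary symmetry are known in scalar theories~\cite{goofy}.

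The individual transformations found below have a history. They extend the $R$ and Peccei--Quinn rotations~\cite{dt}, the familiar additive constant in the running $B$ parameter, and anomaly mediation~\cite{am}. The last is an exact solution of the RGEs~\cite{jj}, and it is combined with other soft terms in mirage mediation~\cite{mirage}. Searches for RGE invariants have also been made in particular models~\cite{inv}. What is new here is the proof that nothing else exists, at any order in the couplings or masses.

\head{Observation}
Fix a nontrivial gauge group $G=\prod_aG_a$, with simple factors and at most one $U(1)$. Let
\begin{align}
W&=\tfrac12\mu^{ij}\Phi_i\Phi_j+\tfrac16Y^{ijk}\Phi_i\Phi_j\Phi_k,\\
-{\cal L}_{soft}&=(m^2)^i_j\phi_i\bar\phi^j+\Big(\tfrac12b^{ij}\phi_i\phi_j+\tfrac16h^{ijk}\phi_i\phi_j\phi_k+\tfrac12\sum_aM_a\lambda_a\lambda_a+{\rm H.c.}\Big).\nonumber
\end{align}
A factor $1/4\pi$ is absorbed in $g_a$, $Y$ and $h$, and $\rho_a=g_a^2$. The matter and adjoint Casimirs are $C_a$ and $c_a$. Define $\langle X\rangle_a=\tr(XC_a)/\dim G_a$ and $Q_a=\langle1\rangle_a-3c_a$. For a matrix $X$, write
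$$(X\cdot Y)^{ijk}=X^i_nY^{njk}+X^j_nY^{ink}+X^k_nY^{ijn},$$
and similarly $X\cdot\mu$ and $\bar Y\cdot X$. An overdot is the derivative with respect to $t$, the logarithm of the scale.

The input is the known all-order form of the RGEs~\cite{exact,jjp,aglr}, in the Novikov--Shifman--Vainshtein--Zakharov scheme and the conventions of Ref.~\cite{jjp}. In terms of the Hermitian anomalous dimension $\gamma(\rho,Y,\bar Y)$, they are
\begin{gather}
\dot Y=\gamma\cdot Y,\qquad \dot\mu=\gamma\cdot\mu,\qquad
\frac{\dot g_a}{g_a}=\Omega_a\equiv\rho_a\frac{Q_a-2\langle\gamma\rangle_a}{1-2c_a\rho_a},\label{r1}\\
\dot M_a=2{\cal O}\Omega_a,\qquad \dot h=\gamma\cdot h-2\gamma_1\cdot Y,\qquad \dot b=\gamma\cdot b-2\gamma_1\cdot\mu,\label{r2}\\
\frac{dm^2}{dt}=\beta_{m^2}\equiv\Big[2{\cal O}\bar{\cal O}+2\sum_a(|M_a|^2+x_a)\rho_a\partial_{\rho_a}+(m^2\cdot Y)\partial_Y+(\bar Y\cdot m^2)\partial_{\bar Y}\Big]\gamma,\label{r3}
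\end{gather}
where
$${\cal O}=\sum_aM_a\rho_a\partial_{\rho_a}-h\,\partial_Y,\qquad\gamma_1={\cal O}\gamma,\qquad
x_a=-2\rho_a\frac{\langle m^2\rangle_a-c_a|M_a|^2}{1-2c_a\rho_a}.$$
Singlet tadpoles and the Fayet--Iliopoulos term are kept as separate parameters and are not absorbed into $b$ and $m^2$. They then do not enter these equations~\cite{lin}, and no claim is made about them.

A {\it universal expression} is a formal series in the coefficients of the Lagrangian. Each term is a contraction of $Y,h,\mu,b,m^2$, their conjugates, $\delta^i_j$ and the gauge vertices $g_aT^A_a$, times powers of $\rho_a,M_a,\bar M_a$. Adjoint indices are contracted with invariant tensors of $G$. The numerical coefficients may carry mass dimension and may depend on $G$, but not on the matter content. The empty loop $\delta^i_i$ is excluded, so that a free massless singlet has no effect. Identities must hold for every anomaly-free matter content.

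A {\it universal transformation} leaves $g_a$ and $Y$ fixed, replaces $M_a,h,\mu,b,m^2$ by universal expressions, and maps solutions of the RGEs to solutions. It is a {\it universal symmetry} if it is invertible.

\claim{Theorem 1}
{\it The universal transformations are exactly the maps $S(z,u,v,w)$ given by
\begin{gather}
M_a'=zM_a+w\Omega_a,\qquad h'=zh-w\,\gamma\cdot Y,\nonumber\\
\mu'=u\mu,\qquad b'=uz\,b+v\mu-uw\,\gamma\cdot\mu,\label{S}\\
m'^2=|z|^2m^2+z\bar w\,\gamma_1+\bar zw\,\gamma_1^\dagger+\tfrac12|w|^2\dot\gamma,\nonumber
\end{gather}
with complex constants $z,u,v,w$. The universal symmetries are those with $zu\neq0$.}
\smallskip

The product $S_2S_1$ has parameters $(z_2z_1,\;u_2u_1,\;u_2z_2v_1+u_1v_2,\;z_2w_1+w_2)$, so the group is $\mathbb C^*\times(\mathbb C^*\ltimes\mathbb C^2)$. The generators of $Z_3$ and $Z_4$ act as $S(1,\omega^2,0,0)$ and $S(-1,-1,0,0)$.

\head{Insight}
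That Eq.~(\ref{S}) preserves the RGEs is seen by continuing the couplings into superspace~\cite{exact,aglr}. Only the Hermiticity and basis covariance of $\gamma$ are used, so it may be truncated at any order. Let $\eta=\theta^2$, with $\eta^2=\bar\eta^2=0$, and evaluate $\gamma$ on
\begin{equation}
\hat Y=Y-h\eta+\tfrac12(m^2\cdot Y)\eta\bar\eta,\quad
\hat\rho_a=\rho_a[1+M_a\eta+\bar M_a\bar\eta+(2|M_a|^2+x_a)\eta\bar\eta].\label{hat}
\end{equation}
Taylor expansion gives
\begin{equation}
\hat\gamma=\gamma+\gamma_1\eta+\gamma_1^\dagger\bar\eta+\tfrac12\beta_{m^2}\eta\bar\eta.\label{gam}
\end{equation}

Consider now an auxiliary system. It consists of $t$-independent tensors $Y_0(\eta)$ and $\mu_0(\eta)$, an invertible gauge-invariant matrix $E(t,\eta,\bar\eta)$, and real $\hat\rho_a(t,\eta,\bar\eta)$. With $\hat Y=E^{\otimes3}Y_0$, let $\dot E=\hat\gamma E$, and let $\hat\rho_a$ run according to Eq.~(\ref{r1}). Then
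$$\tau_a=\frac1{2\hat\rho_a}+c_a\ln\hat\rho_a-\langle\ln E^\dagger E\rangle_a$$
obeys $\dot\tau_a=-Q_a$. It is therefore consistent to require that $\tau_a$ have no $\eta\bar\eta$ term.

Expanding $E^\dagger E$ shows that there is a unique factorization
$$E=U\,(1+\tfrac12m^2\eta\bar\eta)\,H(\eta),$$
with $m^2$ Hermitian, $U$ unitary, and $U=1$ at $\eta=\bar\eta=0$. Define $Y-h\eta=H^{\otimes3}Y_0$ and $\mu-b\eta=H^{\otimes2}\mu_0$. The $\eta\bar\eta$ term of $\langle\ln E^\dagger E\rangle_a$ is $\langle m^2\rangle_a$, so the condition on $\tau_a$ says precisely that $\hat\rho_a$ has the form of Eq.~(\ref{hat}). All initial values of the parameters are obtained in this way.

At any given $t$, a constant unitary rotation of $E$ sets $U=1$, and Eqs.~(\ref{hat}) and (\ref{gam}) then hold. Writing $\dot HH^{-1}=K_0+K_1\eta$, the equation for $E$ becomes
$$\hat\gamma=\dot U+K_0+K_1\eta+\tfrac12\big(dm^2/dt+[m^2,K_0]\big)\eta\bar\eta.$$
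Its lowest component gives $K_0=\gamma$. Its Hermitian part gives $K_1=2\gamma_1$ and $dm^2/dt=\beta_{m^2}$. These are the RGEs of $Y,\mu,h,b,m^2$. That of $M_a$ is the $\eta$ component of the equation for $\ln\hat\rho_a$.

The auxiliary system is invariant under each of
\begin{equation}
\eta\to z\eta,\qquad \mu_0\to(u-v\eta)\mu_0,\qquad t\to t+\epsilon,\quad\epsilon=\tfrac12(w\eta+\bar w\bar\eta).\label{ops}
\end{equation}
The last changes $\tau_a$ by $-Q_a\epsilon$, which has no $\eta\bar\eta$ term. It adds $w\Omega_a$ to $M_a$ and multiplies $E$ by $1+\epsilon\hat\gamma+\frac12\epsilon^2(\dot\gamma+\gamma^2)$. Factorizing again gives
$$H\to(1+w\gamma\eta)H,\qquad m^2\to m^2+\bar w\gamma_1+w\gamma_1^\dagger+\tfrac12|w|^2\dot\gamma.$$
The three operations, applied in the order shown, give Eq.~(\ref{S}) and its composition law.

\head{Reduction to linear equations}
For the converse, consider the following equations for universal expressions, whose derivatives are taken by the chain rule:
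\begin{itemize}
\item[(I)] $\dot F=\gamma\cdot F$, for a symmetric $F^{ij}$;
\item[(II)] $\dot F$ equals the part of $\beta_{m^2}$ linear in $m^2$, with $m^2$ replaced by $F^i_j$;
\item[(III)] $(F^{ijk},N_a)$, with $F$ symmetric, obeys the linear RGEs of $(h,M_a)$.
\end{itemize}

\claim{Proposition}
{\it The solutions of (I) are the multiples of $\mu$. The only solution of (II) is zero. The solutions of (III) are spanned by $(h,M_a)$ and $(-\gamma\cdot Y,\Omega_a)$.}
\smallskip

Theorem 1 follows from this. In any universal transformation, $\mu'$ solves (I) and $(h',M_a')$ solves (III), so they are as in Eq.~(\ref{S}) for some $z,u,w$. Then $b'$ and $m'^2$ differ from those of $S(z,u,0,w)$ by solutions of (I) and (II), namely $v\mu$ and $0$.

The Proposition is proved first at one loop. Define
$$(F\bar Y)^i_j=F^{ikl}\bar Y_{jkl},\qquad P=\tfrac12Y\bar Y,\qquad (YX\bar Y)^i_j=Y^{ikn}X^l_n\bar Y_{jkl},$$
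$$LX=PX+XP+2\,YX\bar Y,\qquad\gamma^{(1)}=P-2\sum_a\rho_aC_a.$$
Let $D$ be the one-loop derivative with the source terms of $b$ and $m^2$ omitted:
\begin{gather}
Dg_a=Q_ag_a^3,\qquad DM_a=2Q_a\rho_aM_a,\qquad D(Y,\mu,b)=\gamma^{(1)}\cdot(Y,\mu,b),\nonumber\\
Dm^2=Lm^2,\qquad Dh=\gamma^{(1)}\cdot h+(h\bar Y)\cdot Y+4\sum_a\rho_aM_aC_a\cdot Y.\label{D}
\end{gather}
At $g=0$ the omitted sources are $(h\bar Y)\cdot\mu$ for $b$ and $h\bar h$ for $m^2$. The corresponding equations are
\begin{align}
DF&=\gamma^{(1)}\cdot F,\tag{I$_0$}\\
DF&=LF,\tag{II$_0$}\\
DF&=\gamma^{(1)}\cdot F+(F\bar Y)\cdot Y+4\sum_a\rho_aN_aC_a\cdot Y,\qquad DN_a=2Q_a\rho_aN_a.\tag{III$_0$}
\end{align}
The solutions listed in the next two lemmas are verified with the identities
$$(X\cdot Y)\bar Y=2XP+2\,YX\bar Y,\qquad DP=L\gamma^{(1)}.$$
It remains to show that there are no others.

\head{Yukawa interactions}
The gauge couplings and gaugino masses are first switched off.

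\claim{Lemma 1}
{\it At $g=M=0$, the polynomial solutions $F$ are spanned by $\mu$ and $b$ for (I$_0$), by $m^2$ and $P$ for (II$_0$), and by $h$, $m^2\cdot Y$ and $P\cdot Y$ for (III$_0$). A scalar with $DF=0$ is constant.}
\smallskip

Each term is a graph, with tensors as vertices and index lines as edges. Free indices are free ends, and are symmetrized. Different graphs are linearly independent in a theory with enough singlets. Indeed, giving each edge its own index value produces a monomial from which the graph can be read off.

Call the subgraph $P$ a {\it bubble}, and a maximal product $P^\ell$ a {\it chain} of length $\ell$. An edge touching no bubble is a chain of length 0, and $\tr P^\ell$ is a closed chain. Let ${\cal T}F$ be the left side of the equation minus the right side. Each term of ${\cal T}$ adds a $Y$ and a $\bar Y$ to a graph. None brings two existing bubbles together, so a chain can grow only if a new bubble is made. By Eq.~(\ref{D}) this happens in just five ways, each of which amounts to inserting $P$ in an edge:
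\begin{itemize}
\item[(a)] next to any leg of any vertex, with weight $1$, or next to a free end, with weight $-1$;
\item[(b)] $h\bar Y\to2(h\bar Y)P$, from the term $(h\bar Y)\cdot Y$ of $Dh$, and its conjugate;
\item[(c)] $\tr\,m^2\to4\,\tr(Pm^2)$, from the term $2Ym^2\bar Y$ of $Dm^2$;
\item[(d)] in (II$_0$), $\delta^i_j\to-4P^i_j$, from $-2YF\bar Y$;
\item[(e)] in (III$_0$), on the third leg of a $Y$ with two free legs, with weight $-2$, from $-(F\bar Y)\cdot Y$.
\end{itemize}
Call an end of a chain {\it loose} if it is free or lies on a $Y$ as in (e). The total weight for lengthening an open chain is
\begin{equation}
2\ell+e_1+e_2,\qquad e_i=-1\ \text{at a loose end},\qquad e_i\geq1\ \text{otherwise}.\label{wt}
\end{equation}
The one exception is a bare $\delta^i_j$, whose weight is $-6$. Closed chains have positive weight.

Let $\ell$ be the greatest chain length in a solution $F$, and lengthen one such chain in a graph $\Gamma$ of $F$. The new graph has exactly one chain of length $\ell+1$. In ${\cal T}F$ it can arise only from the graph obtained by shortening that chain, which is $\Gamma$. Its coefficient is that of $\Gamma$, times the weight of the chain, times the number of chains equivalent to it under automorphisms of $\Gamma$. Hence {\it every longest chain has weight zero.}

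The same argument applies when only chains in components without free ends are counted, because ${\cal T}$ neither creates such components nor joins them to others. All their chains have positive weight. Such components are therefore absent, which also settles the scalar case.

If $\ell\geq1$, Eq.~(\ref{wt}) now requires $\ell=1$ and two loose ends. The graph is then $P$ or $P\cdot Y$. Both are solutions and may be subtracted. If $\ell=0$, every edge must have exactly one loose end. For (I$_0$) and (II$_0$) there is then no internal edge, which leaves $\mu$, $b$ and $m^2$. For (III$_0$) the graphs without an internal edge are $h$ and $Y$, and the edges of $Y$ have two loose ends. There can be at most one internal edge, since it ends on a $Y$ carrying two of the three free indices. Its other vertex has one free upper index and must be $m^2$. This gives $m^2\cdot Y$ and proves Lemma 1.

\head{Gauge interactions}
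Graphs with gauge generators obey linear relations, so a different argument is needed. It uses the freedom to add matter.

\claim{Lemma 2}
{\it The polynomial solutions are spanned by $\mu$ and $b$ for (I$_0$), by $m^2$ for (II$_0$), and by $(h,M_a)$, $(m^2\cdot Y,0)$ and $(-\gamma^{(1)}\cdot Y,\,Q_a\rho_a)$ for (III$_0$).}
\smallskip

Take any theory and add $n$ copies of a real representation charged only under $G_a$, with no Yukawa couplings or masses. For $U(1)$, use a pair of opposite charges. Then $Q_a\to Q_a+nq$ with $q>0$. With the free indices on the original fields, these spectators enter an expression only through closed loops of at least two generators. The expression thus becomes a polynomial in $n$, in which the coefficient of $n^k$ is divisible by $\rho_a^k$. Also
\begin{equation}
D\to D+nq\rho_a{\cal E}_a,\qquad{\cal E}_a=g_a\partial_{g_a}+2M_a\partial_{M_a}+2\bar M_a\partial_{\bar M_a}.
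\end{equation}

Suppose that a solution of (I$_0$) or (II$_0$) has degree $k$ in $n$. The $n^{k+1}$ term of its equation says that ${\cal E}_a$ annihilates the leading coefficient. That coefficient is then independent of $g_a,M_a,\bar M_a$. Since it is divisible by $\rho_a^k$, it follows that $k=0$. This holds for every $a$, so $F$ equals its value at $g=M=0$ and Lemma 1 applies. The candidate $P$ is eliminated because $DP-LP=-2\sum_a\rho_aLC_a\neq0$.

For (III$_0$), subtract the three listed solutions so that $F=0$ at $g=M=0$. As before, $N_c$ is independent of $n,g_a,M_a,\bar M_a$ for $c\neq a$. The leading coefficient of $N_a$ is annihilated by ${\cal E}_a-2$, so $N_a$ has degree at most one in $n$. Its linear term is $nq\rho_af_a$, where $f_a$ is a sum of scalar graphs free of all $g$ and $M$.

The value $\nu_a$ of $N_a$ at $g=M=0$ is constant by Lemma 1. The coefficient of $n\rho_a$ in the equation for $N_a$, taken at $g=M=0$, gives $Df_a=2\nu_a$. The left side vanishes at $Y=0$. Hence $\nu_a=0$, and $f_a$ is constant by Lemma 1.

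The term containing $N_a$ in the equation for $F$ is at most linear in $n$. The leading-coefficient argument therefore shows that $F$ is independent of $n$. The terms linear in $n$ give ${\cal E}_aF=4f_a\rho_aC_a\cdot Y$ for each $a$, so that
$$F=2\sum_af_a\rho_aC_a\cdot Y.$$
The terms of (III$_0$) linear in $\rho_a$ at $M=0$ now read $f_a(LC_a)\cdot Y=0$. A singlet coupled to a charged pair has $(LC_a)\cdot Y\neq0$. Thus $f_a=0$ and $F=0$.

What is left is $\sum_c\rho_cN_cC_c\cdot Y=0$. Add $n\geq1$ spectators of $G_a$, and a singlet coupled to their invariant bilinear with strength $y$. The component along this coupling gives $N_a=0$ for $y\neq0$. Since $N_a$ is a polynomial in $y$ and $n$, it also vanishes at $y=0$ and $n=0$. This proves Lemma 2.

\head{Extension to all orders}
Define the {\it order} of a term as its number of factors $g,Y,\bar Y,h,\bar h$, adding one for the entry $N_a$ of a pair $(F,N_a)$. The $k$-loop terms of the RGEs raise the order by $2k$. They preserve the {\it mass degree}, in which $M,h,\mu$ count one and $b,m^2$ count two. A solution of (I), (II) or (III) may thus be taken to have a definite mass degree. Its lowest-order part is then a polynomial which solves the full one-loop equation.

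The omitted sources lower the number of factors $b,\bar b,m^2$, whereas $D$ preserves it. The terms of the lowest-order part with the most such factors therefore solve (I$_0$), (II$_0$) or (III$_0$). By homogeneity they form a multiple of one solution in Lemma 2.

If that solution is $b$, $m^2$ or $(m^2\cdot Y,0)$, the sources produce respectively
$$(h\bar Y)\cdot\mu,\qquad h\bar h,\qquad(h\bar h)\cdot Y$$
at $g=M=0$. These contain $1,2,2$ factors of $h$ or $\bar h$. They must be cancelled by ${\cal T}$ acting on the rest of the lowest-order part, which has order $0,0,1$. This is impossible, because ${\cal T}$ preserves the number of such factors.

The remaining solutions in Lemma 2 are the leading terms of $\mu$, $(h,M_a)$ and $(-\gamma\cdot Y,\Omega_a)$. These are exact solutions, the last because Eq.~(\ref{S}) preserves the RGEs. Subtracting one leaves a solution of higher order and the same mass degree. Lemma 2 offers no leading term for it, so it vanishes. This proves the Proposition and Theorem 1.

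\head{Stable patterns of soft terms}
Divide the five types $M,h,\mu,b,m^2$ into free and dependent ones, with all $M_a$ treated together. A {\it pattern} sets each dependent type equal to a universal expression in $g$, $Y$ and the free types. The mass degree of the expression may not exceed the dimension of the parameter. Thus a constant such as the gravitino mass may appear, but not its inverse. A pattern is {\it stable} if the RGEs preserve it. No symmetry is assumed.

With a complex constant $w_0$, define three cases:
\begin{itemize}
\item[(A)] $M$, $h$ and $m^2$ are free;
\item[(B)] $M_a=w_0\Omega_a$ and $h=-w_0\gamma\cdot Y$, with $m^2$ free;
\item[(C)] as in (B), but with $m^2=\frac12|w_0|^2\dot\gamma$.
\end{itemize}

\claim{Theorem 2}
{\it Apart from the trivial one, there are exactly ten families of stable patterns, listed in Table~1. Eight consist of fixed sets of universal symmetries. In the other two, only the identity fixes every point.}

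\begin{table}[tbh]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
&(A)&(B)&(C)\\ \hline
$\mu$, $b$ free&trivial&stable&stable\\ \hline
$\mu$ free, $b=v_0\mu-w_0\gamma\cdot\mu$&not stable&$(-1,1,0,0)$&$(2,1,0,0)$\\ \hline
$\mu=0$, $b$ free&$(1,1,1,0)$&$(-1,-1,0,0)^*$&$(2,\frac12,0,0)$\\ \hline
$\mu=b=0$&$(1,\omega^2,0,0)^*$&$(-1,-\omega^2,0,0)^*$&$(2,2,0,0)$\\ \hline
\end{tabular}
\caption{Stable patterns. An entry $(z,u,v,w)$ is a symmetry whose fixed set is the pattern with $v_0=w_0=0$. For general constants it is conjugated by $S(1,1,v_0,w_0)$. Stars mark the three cases given by $Z_3$ and $Z_4$.}
\end{table}

The eight fixed sets are read off from Eq.~(\ref{S}), and they are stable by Theorem 1. The other two patterns are stable because $\mu$ and $b$ do not enter the RGEs of $M,h,m^2$. A map (\ref{S}) which fixes arbitrary $\mu$ and $b$ is the identity. Completeness is shown in four steps.

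(1) In a tensor made without $\mu$ and $b$, the number of upper minus lower indices is a multiple of three. Hence a dependent $\mu$ vanishes, and so does a dependent $b$ if $\mu=0$.

(2) $M$ and $h$ are both free or both dependent. Suppose first that $M$ is free and $h$ is dependent. By index counting, $h$ has no term of order zero, and its term of order one is $AY$ with $A$ affine in $M_a,\bar M_a$. At order three its RGE reads
$$(DA)Y=2A\,P\cdot Y+4\sum_a\rho_aM_aC_a\cdot Y.$$
Setting $g=0$ gives $A=0$, and the equation is then false.

Suppose instead that $h$ is free and $M$ is dependent. The part of $M_a$ linear in $h$ is $k_a\tr(h\bar Y)$ plus higher orders. The terms of its RGE with one $h$ and three other couplings give
$$k_a(D-2Q_a\rho_a)\,\tr(h\bar Y)\big|_{M=0}=2\rho_a\langle h\bar Y\rangle_a,$$
where the right side comes from the two-loop part of $2{\cal O}\Omega_a$. Setting $g=0$ gives $k_a=0$, and again the equation is false.

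(3) Let $M$ and $h$ be free. At order two, the RGE of $m^2$ contains $h\bar h$. This cannot come from differentiating an expression of order zero in $M,\mu,b$, so $m^2$ is free. Likewise $(h\bar Y)\cdot\mu$ cannot come from an expression of order zero in $M,\mu,m^2$, so $b$ is free if $\mu$ is. This gives column (A).

(4) Let $M$ and $h$ be dependent. They are expressions in $g,Y,\mu$ which solve (III), so the Proposition gives the values in (B). Apply $S(1,1,0,-w_0)$. The result is a stable pattern with the same free types and $M=h=0$, for which the sources vanish. A dependent $m^2$ then has a lowest-order part which solves (II$_0$) and does not contain $m^2$. It is zero by Lemma 2. In the same way a dependent $b$ begins with $v_0\mu$, and nothing remains after this exact solution is subtracted. Transforming back gives columns (B) and (C), and Theorem 2 is proved.

\head{Higgs and superpartner masses in the MSSM}
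The hierarchy of Ref.~\cite{ma3} is case (B) with $w_0=0$. It lies in a continuous family, each member of which is equally well protected. The reflection $S(-1,-1,0,2w_0)$ is conjugate to the action of $Z_4$. It leaves the scalar masses free, but fixes the gaugino masses at
\begin{equation}
(M_1,M_2,M_3)=\frac{w_0}{16\pi^2}\Big(\frac{33}5g_1^2,\ g_2^2,\ -3g_3^2\Big)
\end{equation}
to leading order. Here the factors of $4\pi$ are restored and $g_1$ has its $SU(5)$ normalization. By Theorem 2, no stable pattern predicts any other gaugino mass ratios.

In the Higgs sector, $b$ is the parameter $m_{12}^2$, and $\sin2\beta=2|m_{12}^2|/m_A^2$ at tree level. With $\mu\neq0$, a stable pattern constrains it only in cases (B) and (C), where
\begin{equation}
m_{12}^2=\mu\,[v_0-w_0(\gamma_{\Phi_1}+\gamma_{\Phi_2})].
\end{equation}
Thus large $\tan\beta$ may be protected by $S(-1,1,0,0)$ without small $\mu$. No stable pattern ties $\mu$ to $M_a$. The light Higgsinos suggested in Ref.~\cite{ma3} are allowed, but universal symmetry does not decide whether they lie below the gauginos.

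Finally, case (C) shows that anomaly mediation is the only stable universal formula for $M,h,m^2$ in terms of the dimensionless couplings. With lepton Yukawa couplings neglected, it has the well-known leading-order consequence
\begin{equation}
2m_L^2+m_{e^c}^2=-\frac{|w_0|^2}{(16\pi^2)^2}\Big(\frac{297}{25}g_1^4+3g_2^4\Big),
\end{equation}
in which a hypercharge $D$ term cancels. Hence no such formula makes all slepton masses squared positive in the weakly coupled MSSM. A remedy needs an ingredient specific to the model, such as the $B-L$ $D$ term of Ref.~\cite{akmn}.

\head{Conclusion}
The universal symmetries of the standard mass parameters of supersymmetric gauge theory are those of Eq.~(\ref{S}), and the stable patterns are those of Table~1. Both lists are complete to all orders of the perturbative RGEs. Finite threshold corrections and nonperturbative effects are outside their scope, and a particular model may have further symmetries of its own.

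\end{document}
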